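# Which string rearrangement distances are fixed-parameter tractable?

Claude

*Autonomous unpublished manuscript*

## Abstract

We show that deciding whether two binary strings are within $k$ reversals, or within $k$ transpositions, is W[1]-complete. In contrast, Minimum Common String Partition, its signed version, and block-interchange distance can be decided in time $O(n)+k^{O(k)}$. The same algorithm decides whether an element of a free group has commutator length at most $k$. The previous bounds were $k^{21k^2}\mathrm{poly}(n)$ for Minimum Common String Partition and $O(n^{3k})$ for commutator length.

## 1. Introduction

We consider the following operations on strings:

- a *reversal* turns $AXB$ into $AX^RB$, and a *signed reversal* also flips the signs of the letters of $X$;
- a *transposition* turns $AXYB$ into $AYXB$;
- a *block interchange* turns $AXMYB$ into $AYMXB$.

Each distance problem asks whether at most $k$ operations of the given kind turn $S$ into $T$.

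*Minimum Common String Partition* (MCSP) asks whether $S$ can be cut into at most $k$ pieces that can be reordered to give $T$. In *signed MCSP*, each piece may also undergo a signed reversal. The *commutator length* $\mathrm{cl}(w)$ of an element $w$ of a free group is the least number of commutators with product $w$.

### Previous work

Reversal, signed reversal and transposition distance are NP-hard on strings [10, 17]. Reversal distance is fixed-parameter tractable (FPT) in the number of maximal one-letter runs [4]. For the natural parameter $k$, exhaustive search takes time $n^{O(k)}$. To my knowledge, neither an FPT algorithm nor W[1]-hardness was known for these three distances, for block-interchange distance, or for signed MCSP. See [5, 7] for surveys.

For MCSP, the best bound I know is $k^{21k^2}\mathrm{poly}(n)$, due to Bulteau and Komusiewicz [6].

Deciding $\mathrm{cl}(w)\le k$ is NP-complete [15]. Bartholdi, Fialkovski and Ivanov [3] used $O(n^{4k})$ group operations, and Wang [19] recently obtained time $O(n^{3k})$.

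### New results

We work on a word RAM with a polynomially bounded integer alphabet.

**Theorem 1.** MCSP, signed MCSP, block-interchange distance, and commutator length in free groups can be decided deterministically in time $O(n)+k^{O(k)}$.

**Theorem 2.** Reversal distance, signed reversal distance, and transposition distance are W[1]-complete with parameter $k$, even over a binary alphabet.

### Ideas

Our starting point is the algorithm of Alzamel et al. [1] for matching $UV$ with $VU$. It guesses the scale of each block and anchors nonperiodic blocks using internal pattern matching techniques. It moves the ends of periodic blocks by whole periods until they are near the end of a run. What remains is a geometric problem.

We extend this scheme to any number of blocks, and the geometric problem becomes a linear program. Finding long blocks first and aligning blocks at period breaks also appear in [6, 12]. The main new step is Lemma 5: *every* feasible point of the program is close to a canonical optimal solution.

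Lemma 5 relies on the fact that, when counting blocks or cycles, it never pays to dismantle a matching stretch of text and rebuild it from other material (Lemma 4). For reversals and transpositions this can pay, because these operations cannot create circular intermediates. The hardness proof exploits this difference.

## 2. Factorizations

Let $W$ be a string of length $n$ over an alphabet with an involution. Put $X^+=X$, and let $X^-$ be the reverse of $X$ with the involution applied to each letter. The letters of $W$ occupy the *cells* $[i-1,i]$ between the *points* $0,\dots,n$. An isometry $\varphi(x)=\varepsilon x+d$ *matches* an interval $I$ if $W[\varphi(I)]=W[I]^\varepsilon$.

A *factorization* with $m$ blocks consists of *cuts* $0=z_0<\dots<z_{2m}=n$ and a *pattern*. The pattern groups the $2m$ pieces into ordered pairs, called *blocks*, and gives each block a sign. An isometry of that sign must match the first piece to the second. We use three *modes*:

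- **(A)** $W=ST$ with $|S|=|T|$, every block has one piece in $S$ and one in $T$, and all signs are $+$.
- **(B)** As in (A), but with arbitrary signs.
- **(C)** $W$ is a cyclically reduced word in a free group, the involution is inversion, and all signs are $-$.

The cuts $z_0,z_{2m}$ are *fixed*. In modes (A) and (B), so is $z_m=n/2$.

A factorization induces a *pairing* of the cells, with an isometry for each pair. Given a pairing, consider two perfect matchings on the $2n$ ends of cells. The first joins facing ends of consecutive cells, after closing $S$ and $T$ into two circles (or $W$ into one circle in mode (C)). The second joins corresponding ends of paired cells. Let $c$ be the number of *cycles* in their union.

In a factorization, the interior points of pieces account for $n/2-m$ cycles, and the other cycles depend only on the pattern. So $c$ can be computed from $n$ and the pattern in $O(m)$ time.

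**Proposition 3.** Given $W$, a mode and $M$, one can compute in time $O(n)+M^{O(M)}$ a list of factorizations with the following property. If some factorization has $m\le M$ blocks and $c$ cycles, then some listed factorization has at most $m$ blocks and at least $c$ cycles.

**Proof of Theorem 1 from Proposition 3.** MCSP and signed MCSP are modes (A) and (B) with $M=k$.

For block interchanges, use mode (A) on $\#S$ and $\#T$, where $\#$ is a new letter. A pairing is then a letter-preserving permutation. By Christie's theorem [9], its block-interchange distance is $(|S|+1-c)/2$. The string distance is the minimum of this over all pairings. A sequence of $k$ interchanges gives a factorization with at most $4k+1$ blocks, so $M=4k+1$ suffices.

For commutator length, reduce $w$ cyclically and assume $w\neq1$. The Culler–Bardakov formula [2, 11] states that $\mathrm{cl}(w)$ is the minimum of $(n/2+1-c)/2$ over pairings of mutually inverse letters. If $\mathrm{cl}(w)\le k$, an optimal pairing has $n-2c\le4k-2$.

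Since $w$ is cyclically reduced, every cycle passes through at least two points. Hence at most $3(n-2c)\le 12k-6$ points lie on cycles through three or more points. Cut at these points and at the points of the cycle through $0$. This gives a mode (C) factorization with at most $6k$ blocks, so $M=6k$ suffices. ∎

### A shortcut lemma

A *window* is a directed closed interval with integer endpoints, possibly a single point. It runs from its *back* endpoint to its *front* endpoint.

**Lemma 4.** Consider a factorization and $2t$ pairwise disjoint windows, none containing a fixed cut. Suppose that:

1. The windows come in pairs. For each pair, the two pieces of some block lie directly behind the two windows, and the block's isometry matches one window to the other, back to back.
2. Every front endpoint that is not a cut corresponds, under the isometry of its block, to a front endpoint.
3. Some window has two distinct cuts as its endpoints.

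Then there is a factorization in the same mode with fewer blocks and at least as many cycles.

**Proof.** Go through each pair of windows from back to front. Suppose that corresponding cells $x,y$ are currently paired with $x',y'$. Pair $x$ with $y$, and pair $x'$ with $y'$ by composing the three isometries. If $x'=y$, just replace the isometry. This respects the mode.

A step that changes anything consists of at most two exchanges of two edges in the second matching. The first exchange joins the back ends of $x$ and $y$. It splits off a cycle, because the cells behind $x$ and $y$ are already paired by the same isometry. The second exchange loses at most one cycle. So $c$ does not decrease.

At the end, the partner of a cell outside the windows is found by alternating the old pairing with the window isometries until one leaves the windows.

It remains to count cuts. Let $F$ be the old pairing acting on points that are not cuts. Let $G$ be the window isometries acting on interior points of windows. Both are involutions. From a point outside all windows, apply $F,G,F,\dots$ for as long as the next map is defined. Back endpoints are cuts, so by condition 2 this path never meets a window endpoint. It ends either at an old cut, or outside the windows after an $F$-step.

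Let $Z'$ consist of the $2t$ front endpoints and the starting points of paths of the first kind, including paths of length zero. Distinct such paths end at distinct old cuts, none of which is a window endpoint. By conditions 1 and 3, at least $2t+1$ old cuts are window endpoints. Hence $Z'$ is smaller than the old set of cuts. It contains the fixed cuts.

At every point outside $Z'$, the new pairing maps both adjacent cells by one isometry, and this isometry takes the point to a point outside $Z'$. So the new pairing maps the intervals between consecutive points of $Z'$ onto each other. No interval is mapped to itself: this is clear in modes (A) and (B), and follows from reducedness in mode (C). ∎

## 3. Locating the cuts

Fix $m$ and $c$ as in Proposition 3. Among factorizations with at least $c$ cycles, take one with the fewest blocks, and let $m$ now denote its number of blocks. Fix its pattern. Let $z^*$ be the lexicographically least cut vector of a factorization with this pattern. The hypotheses of Lemma 4 cannot hold for $z^*$.

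The algorithm maintains a partial description of $z^*$. Each block is in one of three states:

- **Unknown.** Nothing is recorded. Its *size* is the length of its pieces.
- **Floating.** We have a number $p$, at most the length of the pieces, and intervals $R,R'$ of period $p$ containing the first and second piece. Its size is $p$.
- **Rigid.** We have its isometry $\varphi$ and an interval $J$ that contains the first piece and is matched by $\varphi$. Its size is $0$.

Pieces of floating and rigid blocks are *known*. For an end $e$ of a piece, write $z(e)$ for its cut.

Each end $e$ of a known piece has an interval $A(e)\ni z^*(e)$, contained in the relevant one of $R,R',J,\varphi(J)$. The interval of a left end lies strictly to the left of the interval of the right end of the same piece. We also have an interval $B(e)\ni z^*(e)$ such that

$$x\in B(e)\ \Longrightarrow\ z^*(e)\pm|x-z^*(e)|\in A(e). \tag{1}$$

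Given $A(e)$, such an interval can be guessed among $O(\log n)$ candidates. Let $s$ be the distance from $z^*(e)$ to the nearer endpoint of $A(e)$. Choose $\sigma\in\{0,1,2,4,\dots\}$ with $s\le\sigma\le2s$, and take the part of $A(e)$ within distance $\sigma$ of that endpoint.

Let the integer $\ell\ge1$ bound all sizes. Define the linear system $L(\ell)$ in real variables $z_0,\dots,z_{2m}$ by the following constraints:

- fixed cuts have their prescribed values;
- unknown pieces have length in $[0,\ell]$;
- $z(e)\in B(e)$ for each end $e$ of a known piece;
- the two pieces of each floating block have equal length;
- the isometry of each rigid block maps the ends of its first piece to the corresponding ends of its second piece.

Clearly $z^*$ satisfies $L(\ell)$.

**Lemma 5.** Every solution $z$ of $L(\ell)$ satisfies $\|z-z^*\|_\infty\le130m^2\ell$.

**Proof.** Put $\Delta=z-z^*$ and $E=2m\ell$. A *cluster* is a maximal set of consecutive cuts joined by unknown pieces. Let $w_C$ be the length spanned by a cluster $C$ in $z^*$. Then $\sum_C w_C\le E$, and $\Delta$ varies by at most $E$ on each cluster.

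Call a cluster *free* if it has no fixed cut. On the other clusters, $|\Delta|\le E$. A free cluster touches exactly two ends of known pieces. Let $y_C$ be the value of $\Delta$ at its leftmost cut.

*Step 1: a direction of motion.* Make one *node* from the four ends of each floating block. Make two nodes from each rigid block, one for each pair of corresponding ends. Give sign $+$ to the right end of a first piece and the left end of a second piece, and sign $-$ to the other ends. At each node, the signed sum of $\Delta$ is zero.

Let $Q$ be the corresponding signed incidence matrix, with nodes as rows and free clusters as columns. Each column has $\ell_1$-norm at most 2. There are at most $4m$ ends, so $\|Qy\|_1\le4mE$.

A *circuit* of a matrix is a nonzero kernel vector with minimal support. We use two standard facts.

- A kernel vector of a matrix with $j$ columns is a sum of at most $j$ circuits that agree with it in sign [18].
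- If an integer matrix has columns of $\ell_1$-norm at most 2, every circuit is a multiple of a vector with entries in $\{0,\pm1,\pm2\}$. This follows from the description of circuits of signed graphs [20].

Apply these facts to $[\,Q\mid I\,]$. We get $(y,-Qy)=\sum_i\theta_iv_i$, with at most $4m$ terms, $\theta_i>0$, and entries of $v_i$ in $\{0,\pm1,\pm2\}$. The terms that use a column of $I$ have total coefficient at most $4mE$.

If all other coefficients are below $7E$, then $\|y\|_\infty\le2(4mE+28mE)$. Thus $\|\Delta\|_\infty\le65mE$, as claimed.

Otherwise $Q$ has a circuit $v$, with entries in $\{0,\pm1,\pm2\}$, such that $|y_C|\ge7E$ on its support. We derive a contradiction.

Call the clusters in the support, and the two ends that each touches, *active*. By minimality of the support, the active clusters are connected through nodes. By (1), for each active end $e$, the interval $A(e)$ contains all points within distance $6E$ of $z^*(e)$.

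Direct each active cluster $C$ by the sign of $v_C$. It then has a back end and a front end. Let $N_\rho(e)$ be the $2\rho$ letters centred at $z^*(e)$, read in the direction of the cluster. (Reading $X$ leftwards gives $X^-$.)

If one end of a rigid node is active, then $Qv=0$ shows that the other is active too, and that both are back ends or both are front ends. Their strings $N_{6E}$ are equal, because they lie in $J$ and $\varphi(J)$.

*Step 2: for no active end $e$ does $N_{5E}(e)$ have a period $q\le E$.* Suppose otherwise. Propagate the period along simple paths through active clusters and nodes. Crossing a cluster $C$ loses radius $w_C$, and crossing a rigid node loses nothing.

At a floating node, the neighbourhood has periods $q$ and $p\le\ell$. By the Fine–Wilf lemma it has period $\gcd(p,q)$. This period passes to the $p$-periodic interval containing the neighbourhood, then to the pieces of the block, and then to the block's other interval. So crossing a floating node also loses nothing.

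Thus $N_{4E}$ has period $q$ at every active end. Translate every active cluster $C$ by $qv_C$, a distance of at most $2E$. We check that the result is a factorization.

- Unknown pieces keep their contents.
- Known ends stay in their intervals $A(e)$, so known pieces stay nonempty.
- Rigid blocks stay matched, because $Qv=0$.
- The two pieces of an affected floating block keep equal lengths, because $Qv=0$. Their ends move by multiples of the period $\gcd(p,q)$ of $R$ and $R'$, so they stay matched.

The same holds for $-qv$. One of the two results is lexicographically smaller than $z^*$, a contradiction.

*Step 3: the shortcut.* By Step 2, no floating node has an active end. So the active clusters form a cycle $C_1,\dots,C_{2t}$, where $C_{2i-1},C_{2i}$ share a node of back ends and $C_{2i},C_{2i+1}$ share a node of front ends. Write $w_i=w_{C_i}$, and put

$$\delta=\sum_i(w_{2i-1}-w_{2i}).$$

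Follow the equalities of neighbourhoods once around the cycle. For $|x|\le5E$, they show that the letters at offsets $x$ and $x+\delta$ from the back end of $C_1$ are equal. Since $|\delta|\le E$, Step 2 forces $\delta=0$.

If all $w_i$ are zero, translating the clusters by $v$ or by $-v$ moves no unknown piece. Both translations give factorizations, which contradicts the choice of $z^*$. So some $w_i$ is positive.

Since $\delta=0$, there are integers $g_i\in[0,E]$ with $\min_i g_i=0$ and

$$g_{2i}=g_{2i+1},\qquad w_{2i-1}+g_{2i-1}=w_{2i}+g_{2i}.$$

Let window $i$ run from the back end of $C_i$ to the point $g_i$ beyond its front end. It extends beyond $C_i$ only inside the interval $A(e)$ of that front end. So the windows are disjoint and avoid the fixed cuts.

The two equations give conditions 2 and 1 of Lemma 4. If no index had $g_i=0<w_i$, they would propagate $g_i=w_i=0$ around the whole cycle. So condition 3 holds too, a contradiction. ∎

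## 4. The search: proof of Proposition 3

We preprocess $WW^-$ in deterministic linear time for two kinds of constant-time queries [16]:

- *longest common extension* queries;
- *internal pattern matching* queries, which take fragments $Y,H$ with $|H|<2|Y|$ and return all occurrences of $Y$ in $H$ as one arithmetic progression.

We describe the branch on which all guesses agree with $z^*$. Any branch is abandoned if a step fails or if it exceeds $2m+1$ rounds.

Guess $m\le M$ and the pattern, and start with all blocks unknown. In each round, guess the least power of two $\ell\ge16$ that bounds all sizes. Solve $L(\ell)$ in time $\mathrm{poly}(m,\log n)$. By Lemma 5, this locates every cut to within $130m^2\ell$.

If $\ell=16$, guess each cut among $O(m^2)$ positions, verify the factorization by extension queries, output it, and stop. Otherwise guess a block of size greater than $\ell/2$, and let $\varepsilon$ be its sign.

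**The block is unknown.** Its pieces have length $\lambda\in(\ell/2,\ell]$. For each of its four ends $e$, guess a grid interval $G(e)=[j\ell/16,(j+1)\ell/16]\cap[0,n]$ containing $z^*(e)$. There are $O(m^2)$ choices for each.

Let $Y$ be the interval between the two grid intervals of the first piece. Let $H$ be the smallest interval containing those of the second piece. Then

$$|Y|\ge\lambda-\ell/8,\qquad |H|\le\lambda+\ell/8<2|Y|.$$

Find all occurrences of $W[Y]^\varepsilon$ in $H$. One of them is $\varphi(Y)$. If it is the only one, we know $\varphi$.

Otherwise the progression has difference $p\le\ell/4<|Y|$. Both $Y$ and the union of the occurrences have period $p$. Extend them to maximal $p$-periodic intervals $R$ and $R'$, and guess whether the first piece lies in $R$.

- If it does, the second piece lies in $R'$, and the block becomes floating.
- If it does not, an endpoint of $R$ is interior to the first piece. The isometry $\varphi$ maps this period break to an endpoint of $R'$. This leaves $O(1)$ choices for $\varphi$.

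**The block is floating.** The offset of $\varphi$ is known modulo $p$ from the progression, and to within $260m^2\ell$ from Lemma 5. Since $p>\ell/2$, there are $O(m^2)$ choices for $\varphi$.

Whenever $\varphi$ has been determined, the block becomes rigid. We take $J$ to be the maximal interval around $Y$ matched by $\varphi$. In every case, let $A(e)$ be the intersection of $G(e)$ with the relevant one of $R,R',J,\varphi(J)$, and guess $B(e)$. The description then has all the properties required in Section 3.

Each block changes state at most twice, and each change has $(m\log n)^{O(1)}$ choices. So the search takes time $(M\log n)^{O(M)}$.

For constant $C$ we have $(\log n)^{CM}\le\sqrt n+M^{O(M)}$. Indeed, either $CM\log\log n\le\frac12\log n$, or $\log n=O(M^2)$. The total time is therefore $O(n)+M^{O(M)}$. ∎

## 5. Hardness of reversals and transpositions

We treat both operations together. Let $r=2$ for signed reversals and $r=3$ for transpositions, so that an operation makes $r$ cuts. Write $\mathrm{dist}$ for the corresponding distance.

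Consider a constraint satisfaction instance with domain $\{1,\dots,\nu\}$. Each constraint involves two distinct variables. Each variable occurs in at least one and at most $D$ constraints, where $D\ge2$.

**Proposition 6.** There is a number $g$, at most seven times the number of constraints, with the following property. For every even $h>0$ one can build strings $S,T$, with all signs positive and in time polynomial in $h$ and the instance size, such that:

- **(a)** if the instance is satisfiable, then $\mathrm{dist}(S,T)\le(2h+13)g$;
- **(b)** if $\mathrm{dist}(S,T)\le(2h+14)g$, then some assignment violates at most $28\cdot3^Dg/h$ constraints.

### 5.1 Construction

**Rows and links.** Create a *row* for each variable and each constraint. For each incidence of a variable with a constraint, create a *link* $(s^1,\dots,s^r)$. Here $s^1$ is the variable's row, $s^2$ is the constraint's row, and, if $r=3$, $s^3$ is a new dummy row. Let $g$ be the total number of rows and links.

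By König's edge-colouring theorem, we can colour the links with $1,\dots,D$ so that links sharing a row have different colours.

**States.** Put $N=10(\nu+1)$. A *state* of a row gives a weight to each of its links.

- A variable row has one state for each value $i$, with weight $10i$ on all its links.
- A constraint row has one state for each allowed pair $(i,j)$, with weights $N-10i$ and $N-10j$.
- A dummy row has one state, with weight $0$.

If the chosen weights sum to $N$ on both links of a constraint, then the chosen values satisfy that constraint.

**Letters.** Each link has a private *filler* letter $u$. All other letters are *solid*. Each row $s$ has private letters $s_D,\dots,s_0$. It also has a *lock*, which uses $a=s_0$ and further private letters as follows.

| $r$ | initial | final | dictionary |
|---|---|---|---|
| 2 | $axyb$ | $ayxb$ | $ab$ |
| 3 | $axyzb,\ cd$ | $ab,\ czyxd$ | $axxd$ |

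For a link of colour $p$, write $A_t=s^t_p$ and $B_t=s^t_{p-1}$, with $t$ taken modulo $r$.

**Dictionary words.** There is one for each row $s$ and each of its states. It reads $s_D\cdots s_0$ and continues from $a=s_0$ as in the dictionary column. If $s$ has a link of colour $p$, with filler $u$ and weight $i$, insert $u^i$ between $s_p$ and $s_{p-1}$.

**Initial and final words.** One initial word starts at each letter $s_D$ and follows these rules:

- if $s$ has no link of colour $p$, then $s_p$ is followed by $s_{p-1}$;
- in a link, $A_t$ is followed by $u^{\alpha_t}B_{t+1}$, where $\alpha=(N-(r-1),1,\dots,1)$;
- each letter $a$ continues as in the initial column.

For $r=3$, each word $cd$ is also an initial word. The final words are defined in the same way, using the final column and $\beta=(N-3(r-1),3,\dots,3)$ in place of $\alpha$. Every solid letter occurs once in the initial words and once in the final words.

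**The strings.** Take $h$ disjoint copies of the alphabet. The *accordion* of a word is the concatenation of its $h$ copies, with the even-numbered copies written backwards. All signs are positive.

The string $S$ consists of the accordions of the initial words, followed by those of the dictionary words. The string $T$ consists of the accordions of the final words, followed by the same dictionary accordions in the same order.

### 5.2 Proof of Proposition 6(a)

A *crossover* replaces $r$ separate words $X_t|Y_t$ by the words $X_tY_{t+1}$. The inverse of a crossover is also a crossover, with the words listed in reverse order.

Choose states from a satisfying assignment. We first turn the initial words into the final words by $2g$ crossovers that restore the dictionary.

Consider a link with chosen weights $i_1+i_2=N$, and $i_3=0$ if $r=3$. Its factors $A_tu^{\alpha_t}B_{t+1}$ lie in different words, because each word has at most one letter with subscript $p$. The crossovers below preserve this property. With $\kappa=1$, cut at

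$$A_1u^{i_1}|u^{i_2-\kappa}B_2,\quad A_2u^\kappa|B_1\qquad(r=2),$$

$$A_1u^{i_1-\kappa}|u^{i_2-\kappa}B_2,\quad A_2u^\kappa|B_3,\quad A_3|u^\kappa B_1\qquad(r=3).$$

One crossover produces the factors $A_tu^{i_t}B_t$. Do this for every link. Now, for each row, the word ending in its initial lock agrees with its chosen dictionary word up to the letter $a$. Omitting this common prefix, perform two crossovers:

$$(ax|yb,\ a|b)\to(a|xb,\ ay|b)\to(ab,\ ayxb)\qquad(r=2),$$

$$(c|d,\ axy|zb,\ ax|xd)\to(a|xd,\ cz|b,\ ax|yxd)\to(ab,\ czyxd,\ axxd)\qquad(r=3).$$

These produce the final lock and restore the dictionary word. Finally, apply to each link the inverse of the link crossover with $\kappa=3$. This produces the final words.

We now simulate one crossover on accordions. It amounts to $h$ crossovers at the successive copies of the cuts. If we label each accordion by the origin of its current tail, their shifts are alternately $+1$ and $-1$.

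*Reversals.* Let a bar denote signed reversal. First reverse the second of the two accordions. Each of the $h$ crossovers is then one reversal:

$$P'\,[P''M\overline{Q''}]\,\overline{Q'}\ \to\ P'Q''\ \overline M\ \overline{Q'P''}.$$

At the end, reverse the second accordion again. Since $h$ is even, $M$ is restored.

*Transpositions.* Move one accordion, if necessary, to put the three accordions in the right cyclic order. When their tails are in the order $1,2,3$, the transposition at the three cuts performs shift $+1$ and leaves the order $2,1,3$. The next transposition therefore performs shift $-1$ and restores the order. The two stretches between the accordions are swapped each time, so they too are restored.

Thus a crossover costs at most $h+2$ operations, and unused accordions keep their relative order. At most $3g$ accordions are used. Each can be moved to its place in $T$ by one transposition or three reversals. The total is at most $2g(h+2)+9g=(2h+13)g$. ∎

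### 5.3 Most gadgets are handled in isolation

Fix a sequence of operations from $S$ to $T$, and follow the individual letter occurrences through it. Add an immobile solid sentinel at each end of the string.

A *joint* is a pair of facing ends of consecutive solid occurrences. Its *weight* is the vector counting each filler between them, ignoring signs. Joints inside initial, final and dictionary words are called initial, final and dictionary joints. We ignore operations whose cuts all lie in one joint, since they change no joint.

Partition the ends of solid letters into *classes*. In each of the $h$ copies we have the following classes, with left and right exchanged in even copies:

- one for each lock, containing the ends at joints inside the words of the table;
- one for each link, containing the right ends of the $A_t$ and the left ends of the $B_t$;
- a *plain* class for each pair $s_ps_{p-1}$ without a link.

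All remaining ends form one *outer* class. Every joint of $S$ or $T$ has both ends in one class, and each filler occurs only in joints of its own link.

Call a class *clean* if both of the following hold:

- every operation that cuts a joint with an end in the class cuts only joints inside the class;
- there are exactly two such operations if the class is a lock or a link, and none otherwise.

We record two properties of the gadgets.

**(L)** List the initial joint types of a lock cyclically as $L_iR_i$, for $i\in\mathbb Z_{2r-1}$:

$$ax,\ xy,\ yb\quad(r=2),\qquad cd,\ yz,\ ax,\ zb,\ xy\quad(r=3).$$

The $L_i$ are distinct, the $R_i$ are distinct, and the final types are exactly the $L_iR_{i+1}$.

**(W)** Suppose that a set of joints of $S$ and a set of joints of $T$, in the same link, have equal total weight. Then the first set contains all or none of the initial joints, and the second contains all or none of the final joints.

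To see (W), work modulo 10. Dictionary weights are $0$, and so is $N$. Nonempty proper subsets of the initial joints weigh $\pm1$ or $\pm2$. Those of the final joints weigh $\pm3$ or $\pm6$.

**Lemma 7.** If the sequence has at most $2gh+e$ operations, then at most $2e$ classes are not clean.

**Proof.** A *switch* replaces two joints by two other joints on the same four ends, with nonnegative weights of the same total. A reversal is one switch. A transposition is two switches that together involve all the joints it cuts. If it cuts only two joints, it merely moves fillers, and we count this as a switch and a switch back.

We use a potential modelled on the weighted double-cut-and-join distance of [13]. The current joints and the joints of $T$ are two perfect matchings on the ends of occurrences. Let each have $\mu$ joints, and let their union have $\gamma$ cycles. A set of cycles is *balanced* if both matchings have the same total weight on it. Let $\pi$ be the largest number of parts in a partition of the cycles into balanced sets. Put

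$$\Phi=\mu+\gamma-2\pi.$$

At the end, $\Phi=0$. A switch that merges two cycles cannot increase $\pi$. A switch that splits a cycle increases $\pi$ by at most one. Any other switch changes neither $\gamma$ nor $\pi$. So every switch has nonnegative *waste* $1+\Phi_{\rm after}-\Phi_{\rm before}$.

Call a class *isolated* until a switch involves one of its joints together with an outside joint. While it is isolated, it shares no filler with the rest. Hence every balanced set splits into balanced sets inside and outside the class, and $\Phi$ is additive across this division.

The switch that ends the isolation of a class merges two cycles and, by this splitting, decreases $\pi$. So its waste is at least 2. It ends the isolation of at most two classes.

Initially $\Phi=\sum_G\Phi_G$, summed over the classes. We claim that $\Phi_G\ge2(r-1)$ for locks and links. Take an optimal partition within $G$, and let part $P$ have $\mu_P$ joints of $S$ and $\gamma_P$ cycles. Then

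$$\Phi_G=\sum_P(\mu_P+\gamma_P-2)\ge\sum_P(\mu_P-1).$$

*Locks.* Connect two letters $L_i,L_j$ if they are left letters of joints in the same part. Let $Z$ be the index set of a connected component. The joints with these left letters have the same multiset of right letters in $S$ as in $T$. Cancelling the dictionary and using (L) gives $Z=Z+1$. So all $2r-1$ letters are connected, and $\sum_P(\mu_P-1)\ge2r-2$.

*Links.* By (W), one part contains all the initial joints, and one part contains all the final joints. If these parts differ, each contributes at least $r-1$. Otherwise let $P$ be the common part. We need $\mu_P+\gamma_P\ge2r$.

- If $\mu_P\ge2r-1$, this is immediate.
- If $\mu_P=r$, each initial joint has the same ends as a final joint, so $\gamma_P=r$.
- The remaining case is $r=3$ and $\mu_P=4$, with one dictionary joint $A_tB_t$ of $S$. The end types $A_{t+1}$ and $B_{t+2}$ then occur only once in $P$. They form a cycle by themselves, so $\gamma_P\ge2$.

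This proves the claim. Put $q_G=2(r-1)$ for locks and links, and $q_G=0$ otherwise. There are $gh$ locks and links in total, so

$$\sum_G(\Phi_G-q_G)+\text{total waste}=\#\text{switches}-2(r-1)gh\le2e.$$

Every class that loses its isolation accounts for at least one unit on the left. In a class that stays isolated, the number of switches is $\Phi_G$ plus their waste. Such a class is clean unless this number exceeds $q_G$, in which case it also accounts for a unit. ∎

### 5.4 Reading off an assignment

We now work in one copy of the alphabet. The lock plays the role of a hurdle in the sense of Hannenhalli and Pevzner [14]: it cannot be solved efficiently on its own.

**Lemma 8.** If a lock is clean, the occurrence of its letter $a$ in the final words comes from a dictionary word of $S$.

**Proof.** A lock has no fillers, so its two operations destroy $2r$ joints and create $2r$ joints. Their net effect is to replace the $2r-1$ initial types by the $2r-1$ final types. Hence, for some type $\chi$, they destroy the initial types and $\chi$, and they create the final types and $\chi$.

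One operation, call it $O$, destroys $r$ distinct initial types. It creates at least $r-1$ distinct final types. By (L), the destroyed types must have consecutive indices $i,\dots,i+r-1$, and $\chi=L_{i+r-1}R_i$. The possibilities are:

| $r$ | destroyed by $O$ | $\chi$ | factor closed |
|---|---|---|---|
| 2 | $ax,xy$ | $xx$ | $x$ |
| 2 | $xy,yb$ | $yy$ | $y$ |
| 2 | $yb,ax$ | $ab$ | $xy$ |
| 3 | $cd,yz,ax$ | $ad$ | $xy$ |
| 3 | $yz,ax,zb$ | $zz$ | $z$ |
| 3 | $ax,zb,xy$ | $xx$ | $x$ |
| 3 | $zb,xy,cd$ | $cb$ | $yz$ |
| 3 | $xy,cd,yz$ | $yy$ | $y$ |

If $O$ came first and cut only joints of the initial words, it would close the factor in the last column into a circle. That is impossible. If $O$ comes second, then $\chi$ must occur in $S$.

Let $r=2$. No initial type occurs in the dictionary, so $O$ comes second and $\chi=ab$. The first operation joins the $a$ of a dictionary word to $y$, and $O$ leaves this joint intact.

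Let $r=3$. The only initial type in the dictionary is $ax$. Exactly one joint of this type is cut, and none is created. Suppose that the cut joint lies in the initial word. Then $O$ comes second, so $\chi=xx$. But then $O$ cuts both sides of the initial word's $x$ and joins them to each other, which is impossible.

So the cut joint $ax$ lies in a dictionary word. All other occurrences of $a$ keep their joints to $x$. Hence this occurrence is the one followed by $b$ in $T$. ∎

**Lemma 9.** Suppose that a link is clean and that, for each $t$, the occurrence of $B_t$ in the final words comes from a dictionary word $E_t$. Then the occurrence of $A_t$ in the final words also comes from $E_t$. Moreover, the weights of $E_1,\dots,E_r$ on this link sum to $N$.

**Proof.** The $r$ initial joints must be cut, since $T$ has no joints with their types and weights. The link's $r$ joints in $E_1,\dots,E_r$ must also be cut, since $B_t$ ends up next to $A_{t-1}$.

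The two operations therefore cut exactly these $2r$ joints, $r$ each, and every joint they create survives to $T$. Each operation preserves total weight. By (W), one of them creates all $r$ final joints. That operation uses the occurrences of $B_t$ from the words $E_t$, so it cuts exactly their $r$ joints. Both conclusions follow. ∎

**Proof of Proposition 6(b).** By Lemma 7, some copy has $f\le28g/h$ classes that are not clean. For each row $s$ whose lock is clean in this copy, Lemma 8 gives a dictionary word $E_s$, and hence a state. These states assign values to variables. Give any remaining variables arbitrary values.

Call a row *$0$-good* if its lock is clean. Call $s$ *$p$-good* if the class between $s_p$ and $s_{p-1}$ is clean and all rows involved in that class are $(p-1)$-good.

By induction, if $s$ is $p$-good, then the occurrence of $s_p$ in the final words comes from $E_s$. For a plain class this holds because no joint is cut. For a link it is Lemma 9, which also shows that the link's weights sum to $N$. So every constraint whose row is $D$-good is satisfied.

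Let $b_p$ count the rows that are not $p$-good. Let $f_p$ count the unclean classes at level $p$, where the locks are at level 0. Then $b_0=f_0$ and $b_p\le3(b_{p-1}+f_p)$. Hence $b_D\le3^Df$. ∎

### 5.5 Proof of Theorem 2

**Hardness.** Finding a clique of size $q\ge3$ is a constraint satisfaction instance with $q$ variables and $D=q-1$. Put $h=30\cdot3^Dg$ and $k=(2h+13)g$. By Proposition 6, the clique exists if and only if $\mathrm{dist}(S,T)\le k$. Since $k$ depends only on $q$, this is a parameterized reduction.

**Binary alphabet.** Give each pair consisting of a letter and an index $j\in\{1,\dots,3k+1\}$ its own *codeword* $10^{2i}10^{2i+1}1$, with $i\ge1$. Encode each letter by concatenating its $3k+1$ codewords. Any sequence of operations on the original strings can be simulated on the encodings.

Conversely, suppose that $k$ reversals (signed or unsigned), or $k$ transpositions, turn the encoding of $S$ into that of $T$. They make at most $3k$ cuts. So, for some $j$, no original codeword with index $j$ is ever cut.

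In the encoding of $T$, a codeword occurs only at its intended positions, and its mirror image never occurs. The uncut codewords therefore end up, correctly oriented, exactly on the codewords with index $j$. Deleting everything else gives at most $k$ signed reversals, or transpositions, from $S$ to $T$.

**Membership.** A problem is in W[1] if it is decided by a nondeterministic RAM running in FPT time, with FPT-bounded register contents, whose guesses all occur in its last $f(k)$ steps for a computable $f$ [8].

In polynomial time, tabulate which factors of $S$ equal which factors of $T$, directly or after reversal. Then guess the at most $3k$ cut positions. Simulate the operations on a list of $O(k)$ intervals of $S$, and check the result against the table. This last phase takes $\mathrm{poly}(k)$ steps. ∎
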